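# The asymptotic existence of harmonious linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buratti and Jungnickel proved that harmonious linear spaces with any prescribed non-singleton set K of block sizes exist for infinitely many orders. Their orders have density zero. For every K we determine all sufficiently large orders of cyclic harmonious linear spaces; they form a nonempty union of residue classes. More generally, we give necessary and sufficient conditions for existence over every large group with boundedly many involutions. We also obtain cyclic Steiner systems S(2,k,v) for all large v ≡ 1, k (mod k(k−1)), and the asymptotic spectrum of almost harmonious Steiner 2-designs.

## 1. Introduction

Throughout, K is a finite set of positive integers with |K| ≥ 2. A *harmonious linear space* HS(2,K,v) is a resolved linear space on v points, with set of block sizes exactly K, having an automorphism group G that is sharply transitive on the points and transitive on the parallel classes. Blocks of size 1 may be repeated, as they are in the construction of [3].

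If H is the stabilizer of a parallel class, we speak of a *(G,H,K)-space*. It is *cyclic* if G is cyclic. Each of its parallel classes is a partitioned difference family in G of index |H|.

### Previous results

Buratti and Jungnickel [3] proved that for every K there is an HS(2,K,v) for infinitely many v. Their orders are v = n·min K, where every maximal prime power divisor of n is large and congruent to λ+1 modulo 2λ, for a suitable λ = λ(K). These orders have density zero. They also gave families with restricted prime factorizations for K = {2,4}, {3,6} and {3,4,5,6}. I know of no later improvement.

The case K = {k−1,k} corresponds to *almost harmonious* S(2,k,v+1). Here the group fixes one point, is sharply transitive on the others, and is transitive on the parallel classes. Infinite families were constructed in [4, 5]. Even for k = 3, the survey in [2] records only orders with special prime factorizations.

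### New results

For h ∈ K with h ≤ max K − 2, put

$$M_h=h\cdot\frac{\gcd\{kk'(k-k'):k,k'\in K\}}{\gcd\{k(k-1-h):k\in K\}}.$$

**Theorem 1.** *For every K the following holds for all sufficiently large v.*

*(a) Suppose K is not a pair of consecutive integers. A cyclic HS(2,K,v) exists if and only if v ≡ h (mod $M_h$) for some h ∈ K with h ≤ max K − 2. The value h = min K is always allowed.*

*(b) Suppose K = {h,h+1}. An HS(2,K,v) exists if and only if v ≡ h (mod h(h+1)) and, in case h ≡ 2 (mod 4), also v/h ≡ 0 or 1 (mod 4). It can then be taken cyclic.*

Thus the density-zero set of [3] is replaced, for every K, by all large members of explicit residue classes.

Now let H be a subgroup of an arbitrary finite group G. Call g ≠ 1 *special* if it is an involution or lies in the core $\bigcap_x x^{-1}Hx$. A *skeleton* is a possibly empty list of entries (S,k), where 1 ≠ S ≤ H, k ∈ K and |S| divides k, together with a list of k/|S| conjugates of S for each entry. All the listed conjugates must intersect pairwise trivially, and together they must contain every special element.

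The *weight* of a skeleton is the sum of the vectors (k, k(k−1))/|S| over its entries. Let $\Lambda_K\le\mathbb Z^2$ be generated by the vectors (k, k(k−1)), k ∈ K.

**Theorem 2.** *Fix K and t. Let G be a group of sufficiently large order v with at most t involutions, and let H ≤ G have order h. A (G,H,K)-space exists if and only if one of the following holds.*

*(A) min K ≤ h ≤ max K − 2, and some skeleton has weight congruent to (v/h, v−1) modulo $\Lambda_K$.*

*(B) K = {h,h+1}, v ≡ h (mod h(h+1)), H contains all involutions, and 4 divides $|G\setminus(G_0\cup H)|$ for every subgroup $G_0$ of index 2.*

*The conditions are necessary for every finite group G.*

This settles all large groups of odd order. It also settles all large abelian groups, since there the conditions force fewer than max K involutions.

We next consider spectra with no restriction on the group. Section 2 shows that an HS(2,K,v) requires a divisor h of v and positive integers $r_k$ (k ∈ K) with

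$$k\mid hr_k,\qquad \sum_k r_k=v/h,\qquad \sum_k(k-1)r_k=v-1.\tag{1}$$

**Theorem 3.** *(a) For every K, condition (1) is sufficient for all odd v outside a set of density zero.*

*(b) For large v, the spectra of the three examples of [3] are as follows.*

| K | An HS(2,K,v) exists if and only if |
|---|---|
| {3,4,5,6} | v ≡ 0 (mod 4) or v ≡ 3 (mod 6) |
| {2,4} | v ≡ 2 (mod 16), or v ≡ 10 (mod 16) and v/2 is composite |
| {3,6} | v ≡ 3 (mod 54), or v ≡ 3 (mod 18) and v is divisible by a prime power q > 1 with q ≡ 1 (mod 3) |

So the unrestricted spectrum need not be eventually periodic.

**Corollary 4.** *Fix k ≥ 3 and let v be sufficiently large.*

*(a) An almost harmonious S(2,k,v) exists if and only if v ≡ k (mod k(k−1)) and, in case k ≡ 3 (mod 4), also (v−1)/(k−1) ≡ 0 or 1 (mod 4). For k = 3 this reads v ≡ 3, 9 (mod 24).*

*(b) Every group of order v ≡ 1 (mod k(k−1)) has a (v,k,1) difference family with pairwise disjoint blocks.*

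*(c) A cyclic S(2,k,v) exists whenever v ≡ 1 or k (mod k(k−1)).*

Part (c) was known for k = 3 [17], for k = 4 [19], and for prime v [18]. Chee [6] recently proved an approximate version for all k.

Two things are not achieved here. The thresholds for v are not explicit. Also, groups with unboundedly many involutions are not classified, so the unrestricted spectrum of even orders is not determined for every K.

### Tools and conventions

Besides textbook facts, we use the following results.

**Kahn's theorem** [11, Theorem 1.2]. For all r and γ > 0 there is δ > 0 with the following property. Let w be a fractional matching of an r-uniform hypergraph, in which the edges through any two distinct vertices have total weight less than δ. Then there is a matching of size at least $(1-\gamma)\sum_e w(e)$.

**Montgomery's template** [13, Lemma 10.7]. For large m there is a bipartite graph of maximum degree at most 100, with sides $X^*\sqcup Y^*$ and $Z^*$, where $|X^*|=|Y^*|=2m$ and $|Z^*|=3m$, such that $X'\cup Y^*$ can be perfectly matched to $Z^*$ for every m-subset X′ of $X^*$.

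**(G1)** [16]. If all abelian subgroups of a finite p-group are generated by s elements, then the group is generated by a number of elements bounded in terms of s.

**(G2)** [7, Lemma 1.23]. In a nilpotent group generated by $y_1,\dots,y_d$, every element of the derived subgroup has the form $[x_1,y_1]\cdots[x_d,y_d]$.

Our use of the template follows Nenadov and Pehova [15], combined with the lattice viewpoint of [10, 12]. The degree correction in Section 3 is a form of the regularity boosting of [8]. Our grid gadget is modelled on the transformers of [1], and alternating quadrangles are familiar from integral designs [9]. Absorption in finite groups was developed by Müyesser and Pokrovskiy [14].

To prove a statement for all large v, we consider a putative sequence of counterexamples with v → ∞, passing to subsequences when convenient. Asymptotic notation refers to this sequence. "Bounded" means O(1), and "a.a.s." means with probability 1 − o(1).

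## 2. Base blocks and necessity

A *base block* is a tuple $(S;x_1,\dots,x_j)$ with S ≤ H and $x_i\in G$. It stands for the set $Sx_1\cup\dots\cup Sx_j$ and has *size* k = j|S|. It *uses* the j cosets $Hx_i$ and the j(k−1) *differences*

$$x_i^{-1}sx_l\qquad(s\in S,\text{ with }s\ne1\text{ if }i=l).$$

A difference is *diagonal* if i = l. The *weight* of the base block is (j, j(k−1)).

A *packing* is a family of base blocks in which no coset and no difference is used twice. Its weight is the sum of their weights. It is *complete* if it uses every right coset of H and every g ≠ 1.

**Lemma 2.1.** *A (G,H,K)-space exists if and only if there is a complete packing whose set of sizes is K.*

*Proof.* Let G act on itself by left multiplication. Let P be an H-invariant partition of G, and let B ∈ P have stabilizer S in H. If x, yx ∈ B with y ∈ H, then yB = B. Hence $B=Sx_1\cup\dots\cup Sx_j$ with distinct cosets $Hx_i$, and the H-orbit of B partitions the union of these cosets. So H-invariant partitions are described by families of base blocks using each coset once.

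Consider the partitions gP, one for each left coset gH. The blocks arising from B are the sets gB, one for each left coset gS. Those containing 1 are $x_1^{-1}B,\dots,x_j^{-1}B$, and their nonidentity elements are the differences of B. Thus the partitions gP form a resolved linear space exactly when every g ≠ 1 occurs once as a difference. In that case they are distinct, since each has a block of size at least 2. So H is the full stabilizer of P. ∎

**Lemma 2.2.** *In a packing, every special difference is diagonal.*

*Proof.* Let $d=x_i^{-1}sx_l$ with i ≠ l. Then $d^{-1}=x_l^{-1}s^{-1}x_i$ is another difference, so d is not an involution. Also $x_idx_i^{-1}=sx_lx_i^{-1}\notin H$, so d is not in the core. ∎

**Necessity in Theorem 2.** Take a complete packing, and let $r_k$ be the number of cosets used by base blocks of size k. Then (1) holds, and therefore

$$\sum_k(h+1-k)r_k=1.\tag{2}$$

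Hence min K ≤ h. If h ≤ max K − 2, the base blocks with S ≠ 1 and the conjugates $x_i^{-1}Sx_i$ form a skeleton, by Lemma 2.2. The other base blocks have weights in $\Lambda_K$. This gives (A).

Otherwise all terms of (2) are nonnegative, so K = {h,h+1} and $r_h=1$. There is one base block (H;x) of size h. All others have size h+1, hence trivial S. So v/h ≡ 1 (mod h+1). Moreover $x^{-1}Hx$ contains all involutions, and so does H.

If $G_0$ has index 2, then G has an involution, so h is even. A block of size h+1 with a points in $G_0$ has 2a(h+1−a) ≡ 0 (mod 4) differences outside $G_0$. Hence 4 divides $|G\setminus(G_0\cup x^{-1}Hx)|=|G\setminus(G_0\cup H)|$. This gives (B). ∎

## 3. A perfect matching theorem

Fix positive integers $a_1,a_2$, put $r=a_1+a_2$, and let n → ∞. Let $V=V_1\sqcup V_2$ with $|V_j|=a_jn$.

Let $\xi_1,\dots,\xi_r$ be *pairwise independent* random variables on a finite probability space, with $a_j$ of them assigned to $V_j$. A variable assigned to $V_j$ takes the value "undefined" with probability o(1), and is otherwise uniform on $V_j$.

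An outcome is *proper* if its r values are defined and distinct. The set of these values is then an *edge*. A set is *matchable* if it can be partitioned into edges.

Suppose each $V_j$ is partitioned into boundedly many *cells*, each of size Ω(n). The *type* of a set is the vector of its intersection sizes with the cells. Let $\tau_1,\dots,\tau_q$ be the types of edges, which we may assume independent of n. Let Λ be the lattice they generate.

Call distinct vertices u, u′ *ℓ-linked* if for every U with |U| ≤ n/ℓ there is T ⊆ V∖(U∪{u,u′}), with |T| ≤ ℓ, such that T∪{u} and T∪{u′} are both matchable.

**Theorem 3.1.** *V is matchable for large n, provided that:*

- *(M1) uniformly in u ∈ V, the outcome is an edge containing u with probability Ω(1/n);*
- *(M2) each $\tau_i$ occurs as the type of a proper outcome with probability Ω(1), and the type of V lies in Λ;*
- *(M3) for some constant ℓ, all but o(n²) pairs of vertices lying in a common cell are ℓ-linked.*

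*Proof.* A given vertex is a value with probability O(1/n), and two given vertices are both values with probability O(1/n²). So by (M1) and (M2) there is a constant η > 0 such that:

(∗) If |U| ≤ ηn, then every vertex u lies in an edge avoiding U∖{u}, and there is an edge of each type $\tau_i$ avoiding U.

We use constants 1 ≫ p ≫ β ≫ γ > 0, chosen in this order. Implicit constants do not depend on them.

**Step 1: exceptional vertices.** The outcome is a.a.s. proper. By Markov's inequality and (M3), all but o(n) vertices u have both of the following properties:

- P(improper | $\xi_i=u$) = o(1), uniformly, for each i assigned to the side of u;
- u is ℓ-linked to at least three quarters of its cell.

By (∗), we can cover the other vertices greedily by a matching with o(n) edges. Let $U_0$ be its vertex set.

Any two vertices u, u′ outside $U_0$ in a common cell are ℓ′-linked, for a constant ℓ′. Indeed, choose a vertex w outside the forbidden set that is linked to both. Take disjoint linking sets T for u, w and T′ for w, u′, avoiding u, u′ and the forbidden set. Then T∪{w}∪T′ links u and u′.

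**Step 2: a reservoir.** By (∗), every u lies in Ω(n) edges that pairwise meet only in u and avoid $U_0\setminus\{u\}$. There are also Ω(n) disjoint edges of each type avoiding $U_0$.

Put each vertex of $V\setminus U_0$ into X independently with probability p. By Chernoff's inequality we can fix X with m := |X| = O(pn) such that:

- every u lies in $\Omega(p^rn)$ edges contained in X∪{u} that pairwise meet only in u;
- X contains $\Omega(p^rn)$ disjoint edges of each type.

**Step 3: the absorber.** Put $\tau=\tau_1+\dots+\tau_q$ and $m_0=\lfloor\beta n\rfloor$. By (M1), τ(C) ≥ 1 for every cell C. Choose $Y\subseteq V\setminus(U_0\cup X)$ so that X∪Y has type $(3m+m_0)\tau$. Create 3mτ(C) abstract *slots* for each cell C. Divide the slots into groups, with 3m groups of each type $\tau_i$.

For each C there is a bipartite graph of maximum degree at most 100 between (X∪Y)∩C and the slots of C, which has a perfect matching after the deletion of any $m_0\tau(C)$ vertices of X∩C. To construct it, put $x=|X\cap C|-m_0\tau(C)\in[0,m]$. In Montgomery's template, identify X∩C with a subset of $X^*$. Move m−x further vertices of $X^*$ to $Y^*$, and discard the rest of $X^*$. Then add 3m(τ(C)−1) isolated edges between new vertices of $Y^*$ and $Z^*$.

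Let 𝒮 consist of the r-sets obtained by choosing distinct neighbours for the slots of one group. Then |𝒮| = O(pn), and every S ∈ 𝒮 has the type of an edge.

For each S ∈ 𝒮 choose an edge e of the same type. Pair its vertices with those of S within cells, and choose a linking set for each pair. Let $A_S$ be the union of e and these r sets. Only O(pn) vertices are involved in total, so all these edges and linking sets can be chosen greedily, disjoint from each other and from $U_0\cup X\cup Y$.

The set $A_S$ is matchable: use each linking set with its vertex of e. The set $A_S\cup S$ is also matchable: use e itself, and use each linking set with its vertex of S. Writing $A=\bigcup_S A_S$, we conclude:

(∗∗) If $X_1\subseteq X$ has type $m_0\tau$, then $(X\setminus X_1)\cup Y\cup A$ is matchable.

Indeed, the bipartite graphs partition $(X\setminus X_1)\cup Y$ into members of 𝒮.

**Step 4: a fractional matching of the remainder.** Put $W=V\setminus(U_0\cup X\cup Y\cup A)$. Its type lies in Λ, so $|W\cap V_j|=a_jn'$ for a common n′. Also |V∖W| = O(pn). Let E be the event that the outcome is an edge contained in W.

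Let F be the space of real functions on W that have the same mean on $W\cap V_1$ and $W\cap V_2$, with the maximum norm. For a random variable φ, define a function on W by

$$(\Phi\varphi)(u)=n\sum_i\mathbb E\big[\varphi\,1_E\,1_{\xi_i=u}\big].$$

Every edge has $a_j$ vertices in $V_j$, so Φφ ∈ F.

For f ∈ F with mean $\bar f$, put $f_0=f-\bar f$ on W, and $f_0=0$ at all other values. Define

$$\Psi f=\bar f+\sum_i f_0(\xi_i).$$

Then $\|\Psi f\|_\infty\le(2r+1)\|f\|$ and $\mathbb Ef_0(\xi_i)=0$. Pairwise independence gives, for u ∈ W and each i assigned to its side,

$$\mathbb E[\Psi f\mid\xi_i=u]=f(u),\qquad \mathbb P(E^c\mid\xi_i=u)=O(p).$$

The second estimate also uses Step 1. Since $n\sum_i\mathbb P(\xi_i=u)=1-o(1)$, it follows that ‖ΦΨ − I‖ = O(p) on F.

Thus ΦΨ is invertible, and $\varphi=\Psi(\Phi\Psi)^{-1}1$ satisfies Φφ = 1. As Ψ1 = 1, we have φ = 1 + O(p) ∈ [0,2].

Give each edge e ⊆ W the weight $n\,\mathbb E[\varphi\,1_{\text{the outcome is }e}]$. This is a perfect fractional matching of W in which every pair of vertices has weight O(1/n). By Kahn's theorem, some matching in W covers all but at most rγn of its vertices.

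**Step 5: completion.** By Step 2, cover the remaining vertices of W greedily by disjoint edges whose other vertices lie in X. This uses a set $X_0\subseteq X$ of size O(γn).

Since $W\cup X_0$ is matchable, the type of $X_0$ lies in Λ. It is therefore $\sum c_i\tau_i$ for some integers $c_i=O(\gamma n)$, so $|c_i|\le m_0$. For each i choose $m_0-c_i$ further edges of type $\tau_i$ in $X\setminus X_0$, all disjoint. This is possible by Step 2, as $\beta\ll p^r$.

The used part of X now has type $m_0\tau$, and (∗∗) finishes the proof. ∎

## 4. Trades in a finite group

The purpose of this section is to verify (M3). Let v = |G| → ∞, with h = |H| bounded.

A *resource* is a right coset Hg or a *colour* [g] = {g, g⁻¹}. Let ℛ be the disjoint union of these two families. The letter ρ denotes either of the maps g ↦ Hg and g ↦ [g]. A *uniform resource* is ρ(g) for uniform g ∈ G. It takes each value with probability O(1/v).

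Fix a finite set L of positive integers with max L ≥ 2, and let V ⊆ ℛ satisfy |ℛ∖V| = o(v). For $x=(x_1,\dots,x_k)\in G^k$ with k ∈ L, put

$$\partial x=\sum_iHx_i+\sum_{i<j}[x_i^{-1}x_j]\ \in\mathbb Z^{\mathcal R}.$$

If the terms are distinct and lie in V, their set is a *k-tile*.

For uniform x the terms are uniform and pairwise independent, since of any two terms one involves an index that the other does not. So a uniform tuple a.a.s. gives a tile.

A vector is *ℓ-tradeable* if it equals $1_A-1_B$ for disjoint A, B ⊆ V with the following property. For every U with |U| ≤ v/ℓ there is T ⊆ V∖(U∪A∪B), with |T| ≤ ℓ, such that T∪A and T∪B can both be partitioned into tiles, with equally many k-tiles for each k.

A random vector is *good* if it is a.a.s. ℓ-tradeable for some constant ℓ. All constants and error terms below are uniform over any prescribed group elements.

**Lemma 4.1 (sums).** *Let $z=z_1+\dots+z_m$, where m is bounded and the $z_i$ are good and have bounded supports. Let ζ be a random variable determining z. Let J be a bounded list of random resources, each uniform conditionally on ζ. Suppose that a.a.s. any resource in the support of two of the $z_i$ has opposite signs in them and belongs to J. Then z is good.*

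*Proof.* Let E be the event that the stated condition holds and all $z_i$ are ℓ-tradeable. For a suitable constant ℓ, a.a.s. ζ satisfies P(E | ζ) ≥ 1/2. Fix such a value of ζ.

If |U| ≤ v/ℓ′ with ℓ′ a large constant, then J meets U with conditional probability less than 1/2. Choose an outcome in E for which J avoids U. Choose sets $T_i$ for the $z_i$ successively, avoiding U, all the supports, and each other.

Let T consist of the $T_i$ and the cancelled resources. Then T together with the positive support of z is the disjoint union, over i, of $T_i$ and the positive support of $z_i$. The same holds for negative supports. So z is ℓ′-tradeable. ∎

### Diagrams

A *diagram* is a bounded graph whose vertices are labelled by elements of G. Each vertex is *ordinary* or an *apex*, and no two apexes are adjacent. An edge between ordinary vertices labelled x, y carries [x⁻¹y]. An edge between an apex labelled a and an ordinary vertex labelled x carries Ha⁻¹x.

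Thus a clique with one apex a and ordinary vertices $x_1,\dots,x_k$ carries $\partial(a^{-1}x_1,\dots,a^{-1}x_k)$. Multiplying all labels on the left by one element changes no resource.

In a *random diagram*, some vertices, called *roots*, have prescribed labels and lie at mutual distance at least 3. The other labels are independent and uniform. Of any two edges, one has a non-root endpoint that is not on the other. Hence **a.a.s. all edges carry distinct resources of V**.

Given ρ, we view a bipartite graph as a diagram by making its left vertices apexes when ρ is the coset map. All other vertices are ordinary. An edge from a left vertex a to a right vertex b then carries ρ(a⁻¹b).

A *quadrangle* is the alternating sum around a 4-cycle:

$$\rho(a^{-1}b)-\rho(a'^{-1}b)+\rho(a'^{-1}b')-\rho(a^{-1}b').\tag{3}$$

**Lemma 4.2.** *For independent uniform a, a′, b, b′, the quadrangle (3) is good.*

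*Proof.* Take k ∈ L with k ≥ 2. Take a k×k grid of vertices with exactly one apex in each row and each column. Arrange that the corner (1,1) is an apex precisely when ρ is the coset map.

Split the corner into a vertex a, belonging only to row 1, and a vertex a′, belonging only to column 1. Make each row and each column a clique. Join two new ordinary vertices b, b′ to all these vertices. Label the non-corner grid vertices independently and uniformly.

Consider two families of cliques:

- every row together with b, and every column together with b′;
- every row together with b′, and every column together with b.

Each family consists of 2k edge-disjoint cliques, each having one apex and k ordinary vertices. The families cover the same edges, except that the first covers ab and a′b′ while the second covers a′b and ab′. So a.a.s. the resources on the common edges form a suitable set T.

Each common edge has a non-corner grid vertex as an endpoint, so its resource is uniform given a, a′, b, b′. For almost all values of these four labels, the construction succeeds with conditional probability at least 1/2. For large constant ℓ, the set T meets a given set of size v/ℓ with conditional probability less than 1/2. ∎

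**Lemma 4.3.** *Let a cycle of bounded even length at least 6 be a bipartite random diagram. Then the alternating sum of its resources is good.*

*Proof.* Let the cycle be $u_1\dots u_{2m}$. Add a cycle $w_1\dots w_{2m}$, the edges $u_iw_i$, and a hub joined to $w_2,w_4,\dots,w_{2m}$. Give the new vertices independent uniform labels. The result is a bipartite random diagram which divides the original cycle into quadrangular faces.

Sign the boundary edges of every face by +1 when traversed clockwise from a left to a right vertex, and by −1 otherwise. The sum over all faces is, up to sign, the required alternating sum, because each new edge occurs twice with opposite signs.

Each face has at most one root. After a uniform left translation its four labels are independent and uniform, so its sum is good by Lemma 4.2. The resources on new edges are uniform given the labels of the $u_i$. Apply Lemma 4.1. ∎

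### From identities to trades

Write z ≡ z′ if z − z′ is a sum of boundedly many quadrangles. These quadrangles are arbitrary: they may have repeated terms, or terms outside V. The negative of a quadrangle is again a quadrangle.

**Lemma 4.4.** *Let z be a signed sum of boundedly many uniform resources which are a.a.s. distinct. Suppose that z ≡ 0 in every outcome, with a uniform bound. Then z is good.*

*Proof.* A *proxy* of a resource u = ρ(g) is the random vector

$$\langle u\rangle=\rho(x)-\rho(y^{-1}x)+\rho(y^{-1}g),$$

with x, y independent and uniform. Its three terms are uniform and pairwise independent.

A proxy is distributed as the alternating sum along a path of length 3 with uniform inner labels, from a left root a to a right root b, whenever a⁻¹b = g. Its distribution depends only on u. For colours, reverse the path. For cosets, multiply x, y and g on the left by an element of H.

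Write $z=\sum_jq_j$ with quadrangles $q_j$, and let ζ record the terms of z and of all $q_j$. The terms of $z-\sum_jq_j$ can be grouped into pairs +u, −u. Given ζ, choose an independent proxy for every term. Let ⟨z⟩ and $\langle q_j\rangle$ be the corresponding signed sums of proxies. Then

$$z=(z-\langle z\rangle)+\sum_j\langle q_j\rangle+\sum_{\text{pairs}}\big(\langle u\rangle-\langle u\rangle'\big).$$

Here:

- z − ⟨z⟩ is a sum of vectors ±(ρ(g) − ⟨ρ(g)⟩) with g uniform. Each is good by Lemma 4.2.
- Given ζ, each $\langle q_j\rangle$ is the alternating sum of a 12-cycle with four equally spaced roots. It is good by Lemma 4.3.
- Given ζ, each ⟨u⟩ − ⟨u⟩′ is the alternating sum of a 6-cycle with two opposite roots. It is also good.

Given ζ, the terms of all the proxies are uniform and pairwise independent. So a.a.s. they are distinct from one another and from the terms of z. Each occurs in exactly two of the listed summands, with opposite signs. Lemma 4.1 applies. ∎

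**Lemma 4.5.** *Suppose G has boundedly many involutions, and let N be the subgroup generated by the squares. Then N has bounded index, and every element of N is a product of boundedly many squares.*

*Proof.* Let Σ be the set of squares. It contains 1 and is closed under inversion and conjugation. Commutators lie in Σ³, since $a^{-1}b^{-1}ab=(a^{-1})^2(ab^{-1})^2b^2$.

The abelian subgroups of a Sylow 2-subgroup P have bounded rank. By (G1), $P=\langle y_1,\dots,y_d\rangle$ with d bounded. Put $Y=\{y_1^{e_1}\cdots y_d^{e_d}:e_i\in\{0,1\}\}$. By (G2), $P\subseteq Y\Sigma^{3d+1}$.

Since $x^{-1}yx=y[y,x]$, every 2-element of G lies in $Y\Sigma^{3d+4}$. Every element is a 2-element times an element of odd order, and the latter is a square. So $G=Y\Sigma^{3d+5}$, and $|\Sigma^{3d+5}|\ge v/2^d$.

In the Cayley graph of N with respect to $\Sigma^{3d+5}$, the unit balls around every third vertex of a shortest path are disjoint. So its diameter is at most $3\cdot2^d$. ∎

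**Proposition 4.6.** *Suppose one of the following holds:*

*(a) L contains both an odd and an even size;*

*(b) all sizes in L are even, and v/h is odd;*

*(c) all sizes in L are odd, and G has boundedly many involutions.*

*Put N = G in cases (a) and (b), and let N be generated by the squares in case (c). Then, for some constant ℓ, the vector u − u′ is ℓ-tradeable for all but o(v²) pairs of cosets, and for all but o(v²) pairs of colours [g], [g′] with gN = g′N.*

*Proof.* Put π(g) = Hg − H and κ(g) = [g] − [1]. The vector ρ(gg′) − ρ(g′) + ρ(1) − ρ(g) is a quadrangle. Hence

$$\pi(gg')\equiv\pi(g)+\pi(g'),\qquad\kappa(gg')\equiv\kappa(g)+\kappa(g').$$

The map π vanishes on H, so π ≡ 0 on every conjugate of H. Since κ(g) = κ(g⁻¹), we have κ(g²) ≡ 2κ(g) ≡ 0.

Put $\theta_k=\pi$ for odd k and $\theta_k=\pi+\kappa$ for even k. Each index of a k-tuple occurs in k−1 colours, so

$$\partial(x_1,\dots,x_k)\equiv\partial(1,\dots,1)+\theta_k(x_1\cdots x_k).\tag{4}$$

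We claim that π(g), for g ∈ G, and κ(g), for g ∈ N, are each congruent to a sum $\sum_{k\in L}\theta_k(g_k)$.

- In case (a), π is some $\theta_k$, and κ(g) ≡ (π+κ)(g) + π(g⁻¹).
- In case (b), write $g=g_1g_2$ with $g_1$ of odd order and $g_2$ a 2-element. Then $g_1$ is a square, and $g_2$ is conjugate into H by Sylow's theorem. So $\pi(g)\equiv\theta_k(g_1)$ and $\kappa(g)\equiv\theta_k(g_2)$.
- In case (c), $\pi=\theta_k$, and κ(g) ≡ 0 by Lemma 4.5.

Now let z = ρ(g) − ρ(g′). Here (g,g′) is uniform, subject to gN = g′N if ρ is the colour map. Both terms are uniform, and they are a.a.s. distinct because N has bounded index. By the claim, $z\equiv\sum_k\theta_k(g_k)$, with the $g_k$ depending on (g,g′).

Independently for each k ∈ L, choose four k-tuples $x^{k,1},\dots,x^{k,4}$ uniformly, subject to

$$p_1p_2^{-1}p_3p_4^{-1}=g_k,$$

where $p_i$ is the product of the entries of $x^{k,i}$. Given (g,g′), any three of these four tuples are independent and uniform. Put

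$$b=\sum_{k\in L}\big(\partial x^{k,1}-\partial x^{k,2}+\partial x^{k,3}-\partial x^{k,4}\big).$$

Given (g,g′), the terms of b are uniform and pairwise independent. So b is good, with T empty. By (4), z − b ≡ 0, so z − b is good by Lemma 4.4. Lemma 4.1, with ζ = (g,g′), shows that z = (z−b) + b is good.

Each relevant pair of resources occurs with probability Ω(v⁻²), and the result follows. ∎

## 5. Exact tilings

**Theorem 5.1.** *Let h be fixed and v → ∞. Let $V_1$ be a set of cosets and $V_2$ a set of colours, such that $V=V_1\cup V_2$ omits o(v) resources. Suppose $V_2$ contains neither [1] nor the colour of a special element.*

*(i) Suppose that min K ≤ h ≤ max K − 2, that $(|V_1|,2|V_2|)\in\Lambda_K$, and that L = K satisfies (a) or (b) of Proposition 4.6, or (c) with v odd. Then V can be partitioned into tiles whose set of sizes is K.*

*(ii) Let k = h+1. Suppose that $(|V_1|,|V_2|)=n\big(k,\binom k2\big)$ for an integer n, that G has boundedly many involutions, and that v is odd if h is odd. Suppose also that for every subgroup of index 2, an even number of colours of $V_2$ lie outside it. Then V can be partitioned into k-tiles.*

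*Proof.* **Set-up.** In (ii), put L = {k} and $m_k=1$. In (i), put L = K and fix positive integers $m_k$ with

$$\sum_k m_kk(k-1-h)=0.$$

They exist because k−1−h takes both signs on K. In both cases put $a_1=\sum m_kk$ and $a_2=\sum m_k\binom k2$, so that $2a_2=ha_1$.

In (i), the vector $(|V_1|,2|V_2|)$ differs from $\lfloor v/(ha_1)\rfloor(a_1,2a_2)$ by a vector of $\Lambda_K$ of length o(v). Lowering the multiplier by o(v), we can write

$$(|V_1|,2|V_2|)=n(a_1,2a_2)+\sum_kc_k\,(k,k(k-1))$$

with integers $0\le c_k=o(v)$. Greedily remove $c_k$ disjoint k-tiles for each k. This is possible because a uniform tuple a.a.s. gives a tile in what remains. So in both cases we may assume $|V_j|=a_jn$.

Take $m_k$ uniform k-tuples for each k ∈ L, all independent. Let the $\xi_i$ be their terms, regarded as undefined when outside V. Every colour in $V_2$ has two elements, so we are in the setting of Section 3. The edges are precisely the disjoint unions of $m_k$ k-tiles for each k ∈ L.

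Proposition 4.6 applies in both cases; let N be as there. The cells are $V_1$ and, for α ∈ G/N, the set $C_\alpha$ of colours of $V_2$ contained in α. Since G/N is an elementary abelian 2-group of bounded order, these sets partition V and have size Ω(n). We check the hypotheses of Theorem 3.1.

**(M1).** It suffices to consider one tuple, since the others a.a.s. give tiles disjoint from it and from each other.

For a coset of $V_1$, prescribe $x_1$ in that coset. Every other term remains uniform. Of any two terms of the same kind, one involves an index other than 1 that the other does not. So the tuple a.a.s. gives a tile.

For [d] ∈ $V_2$, take k ≥ 2 and condition on $x_1^{-1}x_2=d$. Then $x_1$ and the elements $y_j=x_1^{-1}x_j$ (j ≥ 3) are independent and uniform, and all other terms are uniform. The only coincidences that can have probability larger than O(1/v) are

$$Hx_1=Hx_1d\qquad\text{and}\qquad[y_j]=[d^{-1}y_j].$$

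The first says $x_1dx_1^{-1}\in H$. The conjugacy class of d has at most h−1 elements in H and at least one outside. So this coincidence is avoided with probability at least 1/h.

The second says $y_j^2=d$. The distinct elements d and d⁻¹ have equally many square roots, so it is avoided with probability at least 1/2.

These events are independent. So we obtain a tile with conditional probability at least $2^{2-k}/h-o(1)$. This proves (M1).

**(M2).** If N = G, there is one edge type, and V has n times that type.

Otherwise we are in case (ii) with k odd. The type of an edge is determined by the image of its tuple in $(G/N)^k$. Each image arises from a proper outcome with probability Ω(1).

Write G/N additively, and let $e_\alpha$ be the unit vector of $C_\alpha$. Combining the types of the images (α,β,0,…), (α,0,0,…), (0,β,0,…) and (0,0,0,…) with signs +, −, −, + gives

$$e_{\alpha+\beta}-e_\alpha-e_\beta+e_0\in\Lambda.$$

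So $\alpha\mapsto e_\alpha-e_0$ is additive modulo Λ. Subtracting n times the type of (0,…,0) from the type of V leaves $\sum_\alpha|C_\alpha|(e_\alpha-e_0)$. Modulo Λ this is $e_\sigma-e_0$, where $\sigma=\sum_\alpha|C_\alpha|\alpha$.

By hypothesis, every homomorphism $G/N\to\mathbb Z_2$ vanishes on σ. So σ = 0, and the type of V lies in Λ.

**(M3).** Suppose u − u′ is ℓ-tradeable. The tilings of T∪{u} and T∪{u′} have the same number $b_k\le\ell+1$ of k-tiles. Add to T a further $(\ell+1)m_k-b_k$ disjoint k-tiles for each k. They can be chosen to avoid any sufficiently small linear-size set, as a uniform tuple shows. Both sets are now matchable. So (M3) follows from Proposition 4.6.

Theorem 3.1 completes the proof. ∎

**Corollary 5.2 (completion).** *Let min K ≤ h ≤ max K − 2. Consider a packing of o(v) base blocks with sizes in K. Suppose it uses every special element and has weight congruent to (v/h, v−1) modulo $\Lambda_K$. Then for large v it extends to a complete packing whose set of sizes is K.*

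*Proof.* The used differences are closed under inversion. Let V consist of the unused cosets and the unused colours other than [1]. Then $(|V_1|,2|V_2|)\in\Lambda_K$.

If all sizes in K are even, then all weights and all vectors of $\Lambda_K$ have coordinates of equal parity. So v/h ≡ v−1 (mod 2), which forces v/h to be odd. If all sizes are odd, then every S has odd order, so v is odd by Lemma 2.2.

Thus Theorem 5.1(i) applies. For each tile ∂x, add the base block $(1;x_1,\dots,x_k)$. ∎

## 6. Sufficiency in Theorem 2

**Case (B).** Start with the base block (H;1). Apply Theorem 5.1(ii) to the cosets other than H and the colours outside H. Its hypotheses follow directly from (B). Lemma 2.1 gives the space.

**Case (A).** At most t+h entries of the skeleton are needed to cover the special elements. Among the other entries, deleting |S| entries with the same values of |S| and k changes the weight by a vector of $\Lambda_K$. So we may assume the skeleton is bounded. By Corollary 5.2, it suffices to turn it into a packing of the same weight that uses all special elements.

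Passing to a subsequence, assume that the conjugacy class of each element of H either has bounded size or has size tending to infinity. Let D be the union of the bounded classes. It contains all special elements. Its centralizer C has bounded index in G.

Index all the conjugates in the skeleton by distinct indices i, and write the i-th as $y_i^{-1}Sy_i$, where S belongs to its entry. Put $x_i=y_ic_i$, with the $c_i$ independent and uniform in C. For each entry form the base block consisting of S and the associated $x_i$. The cosets $Hx_i$ are a.a.s. distinct.

A diagonal difference $x_i^{-1}sx_i$ with s ∈ D is the constant $y_i^{-1}sy_i$. By the definition of a skeleton, these constants are distinct and include all special elements.

Every other difference takes any given value with probability o(1), even when all the c's except one of its own are fixed. Indeed, an off-diagonal difference is then uniform on |C| elements. A diagonal one is uniform on a C-conjugacy orbit whose size tends to infinity. Hence differences with different index sets are a.a.s. distinct. In particular, all diagonal differences are a.a.s. distinct.

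For equal index sets, the only possible coincidence is

$$d=x_i^{-1}sx_l=x_l^{-1}s'x_i\qquad(i\ne l).$$

Then $d^2=x_i^{-1}ss'x_i=x_l^{-1}s'sx_l$. If the diagonal differences are distinct, this forces d² = 1. That has probability at most (t+1)/|C| = o(1).

So a.a.s. we obtain the required packing. ∎

## 7. Proofs of the remaining results

### Theorem 1(a)

Apply Theorem 2 to a cyclic group G. Each subgroup is its only conjugate, so every entry of a skeleton has k = |S|.

If h > 1, a generator of H is special. So the skeleton must be the single entry (H,h), and h ∈ K. If h = 1, then 1 ∈ K and the skeleton is empty. In both cases the congruence in (A) becomes

$$(v/h-1)\,(1,h)\in\Lambda_K.\tag{5}$$

Condition (5) makes v−h even, so H contains the involution of G if there is one. Thus (5) is also sufficient.

The index of a rank 2 lattice in $\mathbb Z^2$ is the gcd of the 2×2 minors of its generators. For $\Lambda_K$ this is gcd{kk′(k−k′)}. For $\Lambda_K+\mathbb Z(1,h)$ it is gcd{k(k−1−h)}, because

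$$kk'(k-k')=k'\cdot k(k-1-h)-k\cdot k'(k'-1-h).$$

So (1,h) has order $M_h/h$ modulo $\Lambda_K$, and (5) says v ≡ h (mod $M_h$). ∎

### Theorem 1(b)

Only (B) can hold. Write v = hn with n ≡ 1 (mod h+1). If h is odd, then v is odd and (B) holds in $\mathbb Z_v$.

Let h be even. The number $|G\setminus(G_0\cup H)|$ equals hn/2 if $H\le G_0$, and h(n−1)/2 otherwise. In $\mathbb Z_v$ the first case occurs exactly when n is even. So (B) holds in $\mathbb Z_v$ unless h ≡ 2 (mod 4) and n ≡ 2, 3 (mod 4).

In these remaining cases, suppose some G satisfies (B). Its Sylow 2-subgroups have order 2 or 4. They are cyclic, since a Klein four-group would lie in H. So the elements acting as even permutations of G form a subgroup $G_0$ of index 2, and $G_0$ contains H exactly when n is even. Then $|G\setminus(G_0\cup H)|\equiv2\pmod 4$, a contradiction. ∎

### Theorem 3(a)

Let v be odd and satisfy (1). By (2), either K = {h,h+1} and Theorem 1(b) applies, or min K ≤ h ≤ max K − 2.

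In the latter case, suppose v has a prime factor $p>\sum_{k\in K}k$ with p ≡ 1 (mod (max K)!). The reciprocals of these primes have divergent sum, so this excludes only a set of density zero.

Take $G=(\mathbb Z_p\rtimes H)\times\mathbb Z_{v/(ph)}$, with $H=\mathbb Z_h$ acting faithfully. There are no special elements. If h > 1, then H has p conjugates, which intersect pairwise trivially.

For k ∈ K put s = gcd(k,h). By (1), $r_k=(k/s)j_k$ for an integer $j_k$. If s > 1, take ($j_k$ mod s) entries $(\mathbb Z_s,k)$. Fewer than p conjugates are needed in total, so they can be chosen inside distinct conjugates of H. This skeleton has weight congruent to $\sum_k r_k(1,k-1)=(v/h,v-1)$. Apply Theorem 2. ∎

### Theorem 3(b)

**K = {3,4,5,6}.** Here h ∈ {3,4}, and h = 3 forces v to be odd. Conversely, $M_3=6$ and $M_4=4$, so Theorem 1 applies.

**K = {2,4}.** Here h = 2, and (1) gives $v=4r_4+2$ with $r_4$ even. Since $M_2=16$, it remains to treat v = 2n with n ≡ 5 (mod 8). Write H = {1,s}.

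As $r_4\equiv2\pmod4$, there must be a base block $(H;x_1,x_2)$. If n is prime, then G is cyclic or dihedral. In the cyclic case the two diagonal differences coincide. In the dihedral case one of $x_1^{-1}x_2$ and $x_1^{-1}sx_2$ is an involution, contradicting Lemma 2.2.

If n is composite, let p ≤ √n be its least prime factor. Let G be the direct product of a dihedral group of order 2p and a cyclic group ⟨z⟩ of order n/p. Let s be a reflection and c a rotation of order p.

The base blocks (H;1,cz) and $(H;c^i)$, for 2 ≤ i < p, form a packing that uses all p special elements. Its weight is (p, p+4). The lattice $\Lambda_K$ consists of the pairs (a,b) with a even and b ≡ a (mod 8). So it contains (n−p, 2n−1−(p+4)), and Corollary 5.2 applies.

**K = {3,6}.** If h = 4, then (2) reads $2r_3-r_6=1$, while (1) makes both $r_3$ and $r_6$ divisible by 3. So h = 3, and

$$v=18m+3,\qquad r_3=4m+1,\qquad r_6=2m.$$

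Thus H is a Sylow 3-subgroup. If H is normal, the only skeleton is (H,3). The condition is then v ≡ 3 (mod 54), as in the cyclic case.

If H is not normal, it has at least 7 conjugates, since their number is odd and congruent to 1 modulo 3. Take ((4m+1) mod 3) entries (H,3) and (m mod 3) entries (H,6). They need at most 6 conjugates and satisfy (A).

If a prime power q > 1 with q ≡ 1 (mod 3) divides v, then H is not normal in $(\mathbb F_q\rtimes\mathbb Z_3)\times\mathbb Z_{v/(3q)}$, with $\mathbb Z_3$ acting faithfully.

Otherwise v/3 is squarefree and all its prime factors are 2 modulo 3. By Burnside's transfer theorem, H has a normal complement. For each prime p dividing v/3, H normalizes a Sylow p-subgroup of this complement, and centralizes it because 3 ∤ p−1. So H is normal. ∎

### Corollary 4

(a) In an HS(2,{k−1,k},v−1), the blocks of size k−1 partition the points, and there is one in each parallel class (Section 2). Adjoining a common new point to them gives an almost harmonious S(2,k,v). Deleting the fixed point reverses this. Apply Theorem 1(b).

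(b) Apply Theorem 2 with K = {1,k}, H = 1 and the empty skeleton, noting that v is odd. The base blocks of size k form the difference family.

(c) By (b), we may assume v ≡ k (mod k(k−1)). The subgroup B of order k in $\mathbb Z_v$ contains the involution, if there is one. Apply Theorem 5.1(i) with K = {1,k} and H = 1, taking all cosets and the colours outside B. The translates of the resulting k-sets, together with the cosets of B, form a cyclic S(2,k,v). ∎

## References

1. B. Barber, D. Kühn, A. Lo, D. Osthus, Edge-decompositions of graphs with high minimum degree, *Adv. Math.* 288 (2016).
2. S. Bonvicini, M. Buratti, M. Garonzi, G. Rinaldi, T. Traetta, The first families of highly symmetric Kirkman triple systems whose orders fill a congruence class, arXiv:2012.02668.
3. M. Buratti, D. Jungnickel, Partitioned difference families and harmonious linear spaces, arXiv:2303.11416.
4. M. Buratti, J. Yan, C. Wang, From a 1-rotational RBIBD to a partitioned difference family, *Electron. J. Combin.* 17 (2010), R139.
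5. M. Buratti, F. Zuanni, G-invariantly resolvable Steiner 2-designs which are 1-rotational over G, *Bull. Belg. Math. Soc.* 5 (1998).
6. Y. M. Chee, A G-invariant Erdős–Hanani theorem with applications to optical orthogonal and constant-weight codes, arXiv:2610.10973.
7. J. D. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic Pro-p Groups*, 2nd ed., Cambridge University Press, 1999.
8. S. Glock, D. Kühn, A. Lo, D. Osthus, The existence of designs via iterative absorption: hypergraph F-designs for arbitrary F, *Mem. Amer. Math. Soc.* 284 (2023).
9. J. E. Graver, W. B. Jurkat, The module structure of integral designs, *J. Combin. Theory Ser. A* 15 (1973).
10. J. Han, Decision problem for perfect matchings in dense k-uniform hypergraphs, *Trans. Amer. Math. Soc.* 369 (2017).
11. J. Kahn, A linear programming perspective on the Frankl–Rödl–Pippenger theorem, *Random Structures Algorithms* 8 (1996).
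12. P. Keevash, R. Mycroft, A geometric theory for hypergraph matching, *Mem. Amer. Math. Soc.* 233 (2015).
13. R. Montgomery, Spanning trees in random graphs, *Adv. Math.* 356 (2019). See also arXiv:1405.6559, Lemma 2.8.
14. A. Müyesser, A. Pokrovskiy, A random Hall–Paige conjecture, arXiv:2204.09666.
15. R. Nenadov, Y. Pehova, On a Ramsey–Turán variant of the Hajnal–Szemerédi theorem, arXiv:1806.03530.
16. A. Yu. Ol'shanskii, The number of generators and orders of abelian subgroups of finite p-groups, *Math. Notes* 23 (1978).
17. R. Peltesohn, Eine Lösung der beiden Heffterschen Differenzenprobleme, *Compositio Math.* 6 (1939).
18. R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, *J. Number Theory* 4 (1972).
19. M. Zhang, T. Feng, X. Wang, The existence of cyclic (v,4,1)-designs, *Des. Codes Cryptogr.* 90 (2022).
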